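# Analog quantum simulation of bosonic and anyonic models at arbitrary site occupation with flux-driven transmons

Claude

*Autonomous unpublished manuscript*

## Abstract

Flux modulation turns an array of capacitively coupled transmons into a simulator of lattice bosons with tunable interactions. The best existing protocol reaches three particles per site for the Bose-Hubbard model and two for the anyon-Hubbard model. Here, we remove both limits. For every maximum occupation $N$, we give a closed-form frequency modulation whose resonant Hamiltonian reproduces all hopping amplitudes of either model exactly, for any statistical phase. The hopping amplitude is $J=g/(2N-1)$, where $g$ is the bare coupling. We prove that no frequency modulation gives more than $g/N$, and we identify the exact optimum, which is asymptotic to $0.924\,g/N$. For transmons with generic, nonuniform spectra, a second construction programs every transition separately and removes all resonant leakage to higher occupations, at any filling. Finally, we bound the error of local observables uniformly in the system size. All results are analytical.

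## I. Introduction

An analog simulator is useful only within the part of Hilbert space where it follows its target. For lattice bosons, that part is often set by the number of particles a site can hold. This matters for the Bose-Hubbard (BH) model at weak interactions, where occupations fluctuate strongly. It also matters for the anyon-Hubbard (AH) model [1], whose hopping phase grows with the occupation, and which was recently shown to bind clusters of three and four particles [2].

Driven optical lattices have realized the AH model for two particles [3,4], using a three-tone modulation of the lattice depth [5]. With more particles, that drive excludes triple occupation and misses the phase of the $|21\rangle\leftrightarrow|12\rangle$ transition [2]. Proposals based on lattice shaking reach arbitrary statistical phases at low density [6,7], and a recent Raman scheme matches the standard model to first order in the phase [8]. Anyons have also been proposed in Kerr resonators with modulated couplings [9]. When the coupling itself is modulated, its tones add linearly and can be assigned to separate transitions. With a fixed coupling, only the phase of the hopping can be modulated, and all tones mix.

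Transmon arrays with fixed capacitive couplings belong to this second class. Tunable interactions have been demonstrated in transmon arrays for two particles [10]. The work closest to ours is that of Lyngfelt, Fernández-Pendás, Johansson, and García-Álvarez [11], who drive neighboring transmons with two different sinusoids and solve numerically for the two amplitudes. They obtain the BH model with up to three particles per site and the AH model with up to two. Beyond these values their conditions outnumber their parameters, and they suggest higher harmonics as a possible remedy. Their protocol also assumes identical anharmonicities, and its truncation is guaranteed only when the total particle number does not exceed the per-site limit.

In this work, we solve the matching problem for every maximum occupation $N$. We first write down the required sideband spectrum, and then complete it to a pure phase modulation by adding only nonresonant sidebands. For anyons, the same waveform is delayed from one bond to the next, and the delay is the statistical phase. We also determine the largest hopping amplitude that any frequency modulation can produce. Lastly, we show that unequal spectra allow the truncation to be enforced by the drive.

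Sections II and III define the platform and the models. Section IV constructs the drives and establishes their limits. Section V treats the accuracy of the dynamics, and Sec. VI concludes. The longer proofs are in the appendices.

## II. Setup

We consider transmons [12] on a bipartite lattice with sublattices $\mathcal A$ and $\mathcal B$. With $\hbar=1$, the Hamiltonian is

$$
\hat H(t)=\sum_i\big[E_i(\hat n_i)+\dot\chi_i(t)\,\hat n_i\big]+g\sum_{\langle i,j\rangle}\big(\hat a_i^\dagger\hat a_j+\mathrm{h.c.}\big). \tag{1}
$$

Here $E_i(n)$ is the energy of level $n$, and $g>0$. The control is the flux-induced frequency shift $\dot\chi_i$, which we specify through its accumulated phase $\chi_i$. Unless stated otherwise, we use the uniform Kerr spectrum of Ref. [11],

$$
E_i(n)=\omega_i n+\frac{\alpha}{2}n(n-1). \tag{2}
$$

Equation (1) makes the same two hardware approximations as the derivation in Ref. [11]. Counter-rotating terms are dropped, and the flux shifts all transition frequencies of a transmon equally. A prescribed $\dot\chi_i(t)$ within the tuning range is produced by inverting the flux-frequency curve. All our statements refer to Eq. (1).

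## III. Target models

Both targets have the on-site energy $V_i(n)=\mu_i n+Un(n-1)/2$. The BH model is

$$
\hat H_{\rm BH}=\sum_iV_i(\hat n_i)+J\sum_{\langle i,j\rangle}\big(\hat a_i^\dagger\hat a_j+\mathrm{h.c.}\big). \tag{3}
$$

The AH model on an open chain, in its bosonic representation [1], is

$$
\hat H_{\rm AH}=\sum_\ell V_\ell(\hat n_\ell)+J\sum_\ell\big(\hat a_\ell^\dagger\hat a_{\ell+1}e^{i\theta\hat n_\ell}+\mathrm{h.c.}\big). \tag{4}
$$

We resolve the hopping on a bond into the transitions

$$
\hat T_{ij}^{nn'}=\sqrt{(n+1)(n'+1)}\;|n+1,n'\rangle\langle n,n'+1| .
$$

Their amplitudes are $J$ in Eq. (3) and $Je^{i\theta n}$ in Eq. (4). To simulate up to $N\ge2$ particles per site, we must match all $N^2$ amplitudes with $0\le n,n'\le N-1$.

## IV. Method

### A. Transition amplitudes as Fourier coefficients

As in Refs. [6,11], we remove the drive and the unwanted on-site energy with a diagonal frame,

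$$
\hat R(t)=\exp\Big(i\sum_i\big\{\chi_i(t)\hat n_i+[E_i(\hat n_i)-V_i(\hat n_i)]t\big\}\Big).
$$

Define $\nu_i(n)=(E_i-V_i)(n+1)-(E_i-V_i)(n)$ and $\lambda_{ij}^{nn'}=\nu_i(n)-\nu_j(n')$. Then $\hat H'=\hat R\hat H\hat R^\dagger+i\dot{\hat R}\hat R^\dagger$ is

$$
\hat H'(t)=\sum_iV_i(\hat n_i)+g\sum_{\langle i,j\rangle}\sum_{n,n'}\Big[f_{ij}(t)\,e^{i\lambda_{ij}^{nn'}t}\,\hat T_{ij}^{nn'}+\mathrm{h.c.}\Big], \tag{5}
$$

with $f_{ij}=e^{i(\chi_i-\chi_j)}$. The resonant Hamiltonian $\hat H_{\rm eff}$ is the long-time average of Eq. (5). Writing $\langle\cdot\rangle$ for this average, its transition amplitudes are

$$
G_{ij}(n,n')=g\,\big\langle f_{ij}(t)\,e^{i\lambda_{ij}^{nn'}t}\big\rangle. \tag{6}
$$

For the Kerr spectrum, we bias the transmons at $\omega_i=\omega+\mu_i$ and set $h=\alpha-U\neq0$. Then $\lambda_{ij}^{nn'}=mh$, where $m=n-n'$. In terms of $x=ht$,

$$
G_{ij}^m=g\,\langle f_{ij}\,e^{imx}\rangle. \tag{7}
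$$

We must therefore prescribe the $K=2N-1$ Fourier coefficients with $|m|\le N-1$, subject to $|f_{ij}|=1$.

### B. Bose-Hubbard model through an antiperiodic phase

The simplest function with $K$ equal coefficients is the normalized Dirichlet kernel,

$$
F(x)=\frac1K\sum_{|m|\le N-1}e^{imx}=\frac{\sin(Kx/2)}{K\sin(x/2)}. \tag{8}
$$

It is not a pure phase, but it is the average of the two phases $e^{\pm i\arccos F}$. This decomposition is known from outphasing transmitters and double-phase holograms [13,14]. We use the two phases in alternate periods,

$$
w(x)=(-1)^k\arccos F(x),\qquad 2\pi k\le x\le2\pi(k+1),\quad k\in\mathbb Z. \tag{9}
$$

The sign changes where $F=1$, so $w$ has no jumps. In fact, $w$ is real analytic (Appendix A), and its harmonics decay exponentially.

Since $w(x+2\pi)=-w(x)$, the function $\sin w$ contains only half-integer harmonics. The second term of

$$
e^{\pm iw(x)}=F(x)\pm i\sin w(x) \tag{10}
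$$

thus contributes nothing to Eq. (7). We drive the two sublattices oppositely,

$$
\chi_i(t)=+\tfrac12w(ht)\quad(i\in\mathcal A),\qquad \chi_j(t)=-\tfrac12w(ht)\quad(j\in\mathcal B). \tag{11}
$$

Every bond then has $f=e^{\pm iw}$, and

$$
G^m=J=\frac{g}{2N-1}\quad\text{for all }|m|\le N-1. \tag{12}
$$

These are exactly the BH amplitudes.

Next, we find the required frequency excursion. Applying the Cauchy-Schwarz inequality twice gives

$$
F'^2\le\Big(\frac1K\sum_m m^2\Big)\Big(1-\frac1K\sum_m\cos^2mx\Big)\le\frac{N(N-1)}3\,(1-F^2).
$$

Hence $|w'|\le\sqrt{N(N-1)/3}$, and a Taylor expansion shows that equality holds at $x=0$. The peak frequency shift of a transmon is therefore

$$
\delta_N=\frac{|h|}2\sqrt{\frac{N(N-1)}3}. \tag{13}
$$

As an example, $N=3$ uses $F=(1+2\cos x+2\cos2x)/5$. Table I compares the resulting drive with the one in Ref. [11].

**Table I.** BH drives for $|h|/2\pi=250$ MHz. The first row follows from Appendix B of Ref. [11], where the stronger drive has modulation index $2.890$ at frequency $5h/2$. The other rows follow from Eqs. (12) and (13).

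| Drive | $N$ | $J/g$ | Peak frequency shift$/2\pi$ |
|---|---|---|---|
| Ref. [11] | 3 | 0.172 | 1806 MHz |
| Eq. (11) | 3 | 0.200 | 177 MHz |
| Eq. (11) | 4 | 0.143 | 250 MHz |
| Eq. (11) | 5 | 0.111 | 323 MHz |

The construction extends to any nonconstant real trigonometric polynomial $C$ of degree $M$ with $\max|C|=C(x_0)=1$. We replace $F$ by $C$ in Eq. (9) and change sign at $x_0+2\pi k$. The Bernstein-Szegő inequality $C'^2\le M^2(1-C^2)$ [15] gives $|w'|\le M$, so the frequency shift stays bounded. The amplitudes are $G^m=g\langle Ce^{imx}\rangle$. Any real, even correlated-hopping function of $m$ is therefore available at any $N$, up to an overall factor.

### C. Anyon-Hubbard model through time delays

We now delay the waveform by a fixed amount from each bond to the next,

$$
\chi_\ell-\chi_{\ell+1}=w(x-\ell\theta). \tag{14}
$$

On an open chain, this can be solved recursively for every real $\theta$. A delay changes only the phases of Fourier coefficients, so

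$$
G_{\ell,\ell+1}(n,n')=Je^{i\ell\theta(n-n')},\qquad |n-n'|\le N-1. \tag{15}
$$

Consider the static frame

$$
\hat S=\exp\Big[-\frac{i\theta}2\sum_\ell(\ell-1)\,\hat n_\ell(\hat n_\ell-1)\Big], \tag{16}
$$

which extends to all occupations the frame that Ref. [11] applies to the state $|2\rangle$. The transition $\hat T^{nn'}_{\ell,\ell+1}$ raises $n_\ell(n_\ell-1)/2$ by $n$ and lowers $n_{\ell+1}(n_{\ell+1}-1)/2$ by $n'$. Its phase in $\hat S\hat H_{\rm eff}\hat S^\dagger$ is thus

$$
\ell\theta(n-n')-(\ell-1)\theta n+\ell\theta n'=\theta n. \tag{17}
$$

This is the AH phase for every transition with at most $N$ particles per site. In the example $N=3$, the transition $|21\rangle\langle12|$ carries $\theta$ and $|30\rangle\langle21|$ carries $2\theta$. Since $\hat R$ and $\hat S$ are diagonal, they affect neither initial Fock states nor occupation measurements.

A recursive solution of Eq. (14) can have frequency shifts that grow along the chain. For rational $\theta/2\pi$, an explicit solution avoids this. Write $\theta=2\pi p/q$ with $p$ odd. This is always possible: if a reduced fraction has even $p$, then $q$ is odd, and $p\to p+q$ leaves the model unchanged. We set

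$$
\chi_\ell(t)=W(ht-\ell\theta),\qquad W(x)=\frac12\sum_{k=0}^{q-1}w(x-k\theta). \tag{18}
$$

The difference telescopes,

$$
W(x)-W(x-\theta)=\tfrac12\big[w(x)-w(x-2\pi p)\big]=w(x),
$$

which proves Eq. (14). The drive is a single traveling wave, and its peak shift is at most $q\delta_N$ for any chain length. For $N=3$, $\theta=\pi/2$, and the value of $h$ in Table I, this bound is $707$ MHz.

### D. Carrier modulation and arbitrary statistical phases

The unused sidebands in Eq. (10) come as close as $|h|/2$ to resonance. A carrier moves their weight farther away without changing $J$. It also gives a length-independent drive for every real $\theta$.

We borrow the Bessel-function encoding of phase-only optical filters [16]. Let $\mathcal J_k$ be the Bessel functions of the first kind, and define

$$
v(x)=(-1)^k\mathcal J_0^{-1}\big(F(x)\big),\qquad2\pi k\le x\le2\pi(k+1), \tag{19}
$$

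using the first decreasing branch of $\mathcal J_0$. Appendix A shows that $v$ is well defined and real analytic. We take the carrier frequency $\Omega=(r+\sqrt2)h$, with $r$ any positive integer, and the bond phases

$$
\chi_\ell-\chi_{\ell+1}=v(x-\ell\theta)\sin(\Omega t+\ell\beta), \tag{20}
$$

where $\beta$ is free. The Jacobi-Anger expansion gives

$$
f_{\ell,\ell+1}=F(x-\ell\theta)+\sum_{k\ne0}\mathcal J_k\big(v(x-\ell\theta)\big)\,e^{ik(\Omega t+\ell\beta)}. \tag{21}
$$

Each envelope has period $4\pi$ in $x$, and $\Omega/h$ is irrational. No term with $k\neq0$ is resonant, so Eq. (15) holds again. For the BH model, we simply use $\chi=\pm\frac12v(ht)\sin\Omega t$ on the two sublattices. For $N=3$ we have $\min F=-1/4>\mathcal J_0(3)$, so each transmon has a modulation index below $1.5$.

For anyons, we expand $v(x)=\sum_{s\in\mathbb Z+1/2}v_se^{isx}$. Term-by-term subtraction shows that Eq. (20) is solved by

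$$
\chi_\ell(t)=\mathrm{Im}\sum_s\frac{v_s\,e^{is(ht-\ell\theta)}\,e^{i(\Omega t+\ell\beta)}}{1-e^{i(\beta-s\theta)}}. \tag{22}
$$

In Appendix A we prove that, for every $\theta$, some $\beta$ makes this series converge with

$$
\sup_{\ell,t}|\dot\chi_\ell(t)|\le2\Big(\sum_s\sqrt{|v_s|\,|\Omega+sh|}\Big)^2<\infty. \tag{23}
$$

The constant is not optimized, but it depends on neither $\theta$ nor the chain length.

To summarize, both models are realized for every $N$ with $J=g/(2N-1)$. The static biases set $\mu_i$, the repetition rate sets $U=\alpha-h$, and the delay sets $\theta$.

### E. Largest possible hopping amplitude

We next show that the decrease of $J$ with $N$ cannot be avoided. Consider any drive, periodic or not, for which the averages in Eq. (6) exist. Suppose that it realizes either model up to a product of single-site diagonal frames. On each bond we then have

$$
G_{ij}(n,n')=Je^{i[\phi_i(n)-\phi_j(n')]},\qquad0\le n,n'\le N-1, \tag{24}
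$$

with $J>0$ and some real phases, which may depend on the bond.

Define $P_i(t)=\sum_{n=0}^{N-1}e^{i[\nu_i(n)t-\phi_i(n)]}$. If the $N$ frequencies $\nu_i(n)$ of each site are distinct, then $\langle|P_i|^2\rangle=N$. Summing Eq. (24) with its phases removed gives

$$
N^2J=g\,\langle f_{ij}P_iP_j^*\rangle\le g\sqrt{\langle|P_i|^2\rangle\langle|P_j|^2\rangle}=gN .
$$

For every such spectrum, Kerr or not, we conclude that

$$
J\le g/N. \tag{25}
$$

Our closed-form drives are thus within a factor of two of the limit for all $N$. Bounds of a similar kind limit the efficiency of phase-only diffractive elements [17].

For the Kerr spectrum, the optimum can be identified exactly. Appendix B proves that, for the BH model on any bipartite lattice and for the AH model on any finite open chain,

$$
\sup_{\rm drives}J=\kappa_N\,g,\qquad\kappa_N=\min_{P(0)=1}\frac1{2\pi}\int_0^{2\pi}|P(x)|\,dx. \tag{26}
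$$

The minimum runs over real trigonometric polynomials of degree at most $N-1$, and the supremum places no limit on the drive amplitude. In particular, the optimum is the same for bosons and for anyons of any $\theta$.

The minimization in Eq. (26) is a classical problem of approximation theory. Let $\mathcal C_n$ be the largest ratio $\max|P|/\int_0^{2\pi}|P|$ among trigonometric polynomials of degree at most $n$. It is known that $n\mathcal L\le\mathcal C_n\le(n+1)\mathcal L$ [18], where $\mathcal L\approx0.172182$ is the Hörmander-Bernhardsson constant [19]. Translating, rescaling, and taking real parts shows that $\kappa_N=1/(2\pi\mathcal C_{N-1})$. Therefore

$$
\frac{c_*}{N}\le\kappa_N\le\min\Big\{\frac1N,\frac{c_*}{N-1}\Big\},\qquad c_*=\frac1{2\pi\mathcal L}\approx0.9243. \tag{27}
$$

### F. Nonuniform spectra and a closed excitation manifold

Two limitations remain. First, real transmons are neither identical nor exactly Kerr oscillators. Second, if the total particle number exceeds $N$, the dynamics can leave the manifold with at most $N$ particles per site. The transitions responsible are those with $n=N$, $n'\le N-1$, or with $n'=N$, $n\le N-1$. For identical Kerr spectra, most of them share their value of $m$ with a wanted transition, so they cannot be switched off. Unequal spectra lift this degeneracy.

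Let the $E_i(n)$ now be arbitrary. We assume only that, for each $i\in\mathcal A$, the frequencies $\lambda_{ij}^{nn'}$ are distinct as $j$ runs over the neighbors of $i$ and $0\le n,n'\le N$. This excludes finitely many linear relations among the level energies. Let $B$ bound the moduli of these frequencies.

We leave sublattice $\mathcal B$ undriven. Given any complex target amplitudes $J_{ij}^{nn'}$, define

$$
F_i(t)=\frac1g\sum_{j,n,n'}J_{ij}^{nn'}e^{-i\lambda_{ij}^{nn'}t},\qquad\rho_i=\frac1g\sum_{j,n,n'}|J_{ij}^{nn'}|,
$$

and suppose that $\rho_i<1$. For any $\Omega>3B$, we drive site $i\in\mathcal A$ with

$$
\chi_i(t)=\Omega t+2\arg\big[1+F_i(t)e^{-i\Omega t}\big]. \tag{28}
$$

This is a static detuning $\Omega$ plus a smooth modulation. Differentiation gives $|\dot\chi_i-\Omega|\le2(\Omega+B)\rho_i/(1-\rho_i)$. To first order in $F_i$, Eq. (28) is an ordinary parametric drive [20] with one tone per transition. Its full form is the Möbius map of Schur's algorithm [21],

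$$
e^{i\chi_i}=\frac{F_i+e^{i\Omega t}}{1+F_i^*e^{i\Omega t}}=F_i+(1-|F_i|^2)\sum_{k\ge1}(-F_i^*)^{k-1}e^{ik\Omega t}. \tag{29}
$$

Since $\rho_i<1$, the sideband amplitudes in Eq. (29) are absolutely summable. The $k$th term contains at most $k+1$ factors $F_i$ or $F_i^*$. After multiplication by $e^{i\lambda_{ij}^{nn'}t}$, all of its frequencies are at least

$$
k\Omega-(k+2)B\ge\Omega-3B>0. \tag{30}
$$

Only $F_i$ survives the average in Eq. (6), and hence

$$
G_{ij}(n,n')=J_{ij}^{nn'},\qquad0\le n,n'\le N, \tag{31}
$$

to all orders in the modulation amplitude.

The condition on $\Omega$ can be relaxed. On any compact interval of values $\Omega>B$, only finitely many $k$ can produce a resonance, and each does so at finitely many $\Omega$. Equation (31) holds at all the other values.

We now choose $J_{ij}^{nn'}$ to be the BH or AH amplitude when $n,n'\le N-1$, and zero when either index equals $N$. On a lattice with coordination number at most $z$, any $J<g/(zN^2)$ is allowed. The manifold with at most $N$ particles per site is then invariant under $\hat H_{\rm eff}$, which equals the truncated target on it at every filling. Equation (31) also allows bond-dependent amplitudes and synthetic fluxes. Deviations of the transmon matrix elements from $\sqrt{n+1}$ are compensated by rescaling $J_{ij}^{nn'}$.

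## V. Accuracy of the effective dynamics

It remains to compare the evolution under $\hat H'(t)$ with that under $\hat H_{\rm eff}$. We retain the levels $0,\dots,d$ of each transmon, with $d\ge N$. Writing $f_{ij}=\sum_\sigma c_\sigma e^{i\sigma t}$, we define

$$
\varepsilon=4dg\,\max\sum_{\sigma\ne-\lambda}\frac{|c_\sigma|}{|\sigma+\lambda|}, \tag{32}
$$

where the maximum is over all bonds and their retained transition frequencies $\lambda$. Appendix C shows that $\varepsilon$ is finite for all our drives. For those of Secs. IV B and IV C, all detunings are multiples of $h/2$ and $\sum|c_\sigma|^2=1$. The Cauchy-Schwarz inequality then gives

$$
\varepsilon\le\frac{8\pi d}{\sqrt3}\,\frac g{|h|}. \tag{33}
$$

Let the lattice have dimension $D$, and let $\Lambda$ bound the norms of the on-site and bond terms of $\hat H'$. Let $\hat O$ act on a fixed number of sites. In Appendix C we prove that, for every initial state, its expectation values under $\hat H'$ and $\hat H_{\rm eff}$ differ by

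$$
|\Delta O(t)|\le C\,\|\hat O\|\,\varepsilon\,(1+\Lambda t)^{2D+1}. \tag{34}
$$

The constant $C$ depends on the lattice geometry and the support of $\hat O$, but not on the system size.

Suppose that $U$ and $\mu_i$ are of order $J$, with $N$ and $d$ fixed. Then $\Lambda=O(J)$, and at fixed $Jt$ the error of the drives in Secs. IV B–D vanishes at least linearly in $g/|h|$. For these drives, $\hat H_{\rm eff}$ is exactly the target, up to the frame $\hat S$, whenever the total particle number is at most $N$. With more particles, one also needs occupations above $N$ to be negligible, as in Ref. [11], but $N$ can now be chosen freely. For the drive of Sec. IV F, Eq. (34) compares directly with the truncated target at any filling. Taking $\hat O$ to be the projector onto $n_i>N$ then bounds the leakage per site.

Calibration errors are also controlled. If every phase $\chi_i$ is accurate to within $\eta$, Eq. (6) shows that each amplitude changes by at most $2g\eta$. This covers the truncation of our waveforms to finitely many harmonics.

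Equation (34) establishes convergence and scaling, but it is too conservative to certify a device with $g/2\pi\sim10$ MHz. Likewise, Table I compares hopping and drive amplitudes and says nothing about fidelities. The drive in Eq. (11) keeps its unused sidebands near resonance, so at equal $g$ we expect larger second-order corrections than for the strong drives of Ref. [11]. The carrier of Sec. IV D reduces the contribution of these sidebands to $\varepsilon$ to $O(g/|\Omega|)$, at the price of a frequency excursion of order $|\Omega|$.

## VI. Conclusions and outlook

We have shown that frequency modulation with fixed couplings realizes the BH and AH models at any maximum occupation. The earlier limits of three bosons and two anyons per site come from the sinusoidal ansatz. The unavoidable cost of a higher occupation is a hopping amplitude that falls as $1/N$. Our closed-form drives come within a factor of two of this limit, and Eq. (26) gives its exact value. For generic nonuniform spectra, every transition can be programmed separately and all resonant leakage can be removed.

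The cases $N=3$ and $N=4$ contain all the processes of the three- and four-anyon bound states of Ref. [2], including those absent from the three-tone optical-lattice drive. In a device, $N$ will be limited by the number of coherent transmon levels. We have not simulated the driven circuit, and the choice of $g$ and $\Omega$ for a given device calls for a study that includes counter-rotating terms and decoherence. Two theoretical questions also remain: whether the free sidebands can cancel the second-order corrections, and how closely a leakage-free drive can approach Eq. (25).

## Appendix A: Regularity and size of the waveforms

The kernel $F$ is even, and it equals $1$ only at multiples of $2\pi$. On $[0,\pi]$ it can be negative only for $x>2\pi/K$. Since $K\sin(\pi/K)$ increases with $K\ge3$,

$$
F\ge-\frac1{K\sin(\pi/K)}\ge-\frac2{3\sqrt3}>-0.385 .
$$

On its first branch, $\mathcal J_0$ decreases from $1$ to approximately $-0.403$, with nonzero derivative in the interior. Thus $w$ and $v$ are well defined, and they are analytic away from multiples of $2\pi$.

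Let $\Phi$ denote $\cos$ or $\mathcal J_0$. Near zero, $1-F(x)=x^2u(x)$ and $1-\Phi(y)=y^2\tilde u(y)$, with $u$ and $\tilde u$ analytic and positive. With our choice of signs, the equation $\Phi(y)=F(x)$ reads

$$
y\sqrt{\tilde u(y)}=x\sqrt{u(x)}.
$$

The inverse function theorem shows that $y$ is analytic at $x=0$. Antiperiodicity extends this to all multiples of $2\pi$.

To prove Eq. (23), set $b_s=|v_s||\Omega+sh|$, which decays exponentially. The differentiated series (22) is dominated by

$$
Q(\beta)=\sum_s\frac{b_s}{|1-e^{i(\beta-s\theta)}|}.
$$

For $|y|\le\pi$ we have $|1-e^{iy}|\ge2|y|/\pi$, so the mean of $|1-e^{iy}|^{-1/2}$ over a period is at most $\sqrt2$. Subadditivity of the square root gives

$$
\frac1{2\pi}\int_0^{2\pi}\sqrt{Q(\beta)}\,d\beta\le\sqrt2\sum_s\sqrt{b_s}.
$$

Some $\beta$ therefore has $Q(\beta)\le2(\sum_s\sqrt{b_s})^2$. Since $|\Omega+sh|$ is bounded away from zero, both the series (22) and its derivative converge uniformly for this $\beta$.

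## Appendix B: Exact optimum for the Kerr spectrum

*Upper bound.* By Eq. (24), the ratio $G(n+1,n')/G(n,n')$ does not depend on $n'$. For the Kerr spectrum it equals $G^{m+1}/G^m$. This ratio is thus constant on each window $n-N+1\le m\le n$, for $0\le n\le N-2$. Consecutive windows overlap, so

$$
G^m=Je^{i(\varphi_0+m\varphi)},\qquad|m|\le N-1,
$$

for some $\varphi_0$ and $\varphi$. For $P(x)=\sum_{|m|\le N-1}p_me^{imx}$ with $P(0)=1$, it follows that

$$
g\,\langle f_{ij}\,P(x-\varphi)\rangle=\sum_mp_me^{-im\varphi}G^m=Je^{i\varphi_0}.
$$

Since $|f_{ij}|=1$, we obtain $J\le g\langle|P|\rangle$. Minimizing over $P$ gives $J\le\kappa_Ng$.

*Lower bound.* On real trigonometric polynomials of degree at most $N-1$, with the norm $\langle|P|\rangle$, the functional $P\mapsto\kappa_NP(0)$ has norm one. By the Hahn-Banach theorem and $L^1$–$L^\infty$ duality, it is represented by a real $2\pi$-periodic function $F_*$ with

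$$
|F_*|\le1,\qquad\langle F_*e^{imx}\rangle=\kappa_N\quad(|m|\le N-1).
$$

The Fejér mean of $F_*$ of degree $M\ge N$ is also bounded by one. Its coefficients for $|m|\le N-1$ are $\kappa_N[1-|m|/(M+1)]$. We add to it

$$
\frac{\kappa_N}{M+1}\sum_{|m|\le N-1}|m|\,e^{imx}.
$$

The result is a real polynomial $F_M$ whose coefficients for $|m|\le N-1$ all equal $\kappa_N$, and

$$
\max|F_M|\le1+\frac{\kappa_NN(N-1)}{M+1}.
$$

Let $x_0$ maximize $|F_M|$, and use $C=F_M/F_M(x_0)$ in the construction at the end of Sec. IV B. Equation (11) then gives the BH model, and Eq. (14) gives the AH model, with $|J|=\kappa_Ng/\max|F_M|$. A negative sign of $J$ is removed by $\hat a_i\to-\hat a_i$ on one sublattice. Letting $M\to\infty$ proves Eq. (26).

## Appendix C: Error bound

*Finiteness of $\varepsilon$.* Equation (33) covers the periodic drives.

For the carrier drive, $e^{iv(x)\sin y}$ is analytic and periodic in both variables. Its Fourier coefficients $c_{sk}$, with $s\in\mathbb Z/2$ and $k\in\mathbb Z$, decay exponentially in $|s|+|k|$. Delays and carrier phases do not change their moduli. The detunings are $(s+m)h+k\Omega$.

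For integers $p$ and $k\neq0$, the inequality $|8k^2-p^2|\ge1$ implies $|2\sqrt2k-p|\ge1/(7|k|)$. Every detuning with $k\ne0$ therefore has modulus at least $|h|/(14|k|)$, and the sum in Eq. (32) is $O(1/|h|)$. Among the terms with $k\ne0$, those with $|(s+m)h|\le|\Omega|/2$ contribute $O(1/|\Omega|)$. The others are exponentially small in $|\Omega/h|$, because $|m|<d$. The terms with $k=0$ are the $K$ wanted sidebands.

For Eq. (29), the sideband amplitudes are absolutely summable. The $k$th term has finitely many frequencies, all at least $k(\Omega-B)-B$. The nonzero detunings from any fixed transition are thus bounded away from zero, and $\varepsilon$ is finite. It depends only on the spectra and amplitudes around single sites, so it does not grow with the size of, for example, a periodic array.

*Proof of Eq. (34).* We combine integration by parts, as in Ref. [22], with a Lieb-Robinson bound. Related local estimates for periodic drives appear in Ref. [23]. We omit operator hats and let $C$ change from line to line.

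Define $A(t)=\int_0^t[H'(s)-H_{\rm eff}]\,ds$, which is a sum of bond operators. Each is a weighted shift in the Fock basis plus its adjoint. The norm of a weighted shift is the largest modulus of its matrix elements. Since $\sqrt{(n+1)(n'+1)}\le d$ and $|\int_0^te^{i\Delta s}ds|\le2/|\Delta|$, each bond term of $A$ has norm at most $\varepsilon$.

Let $\varrho(s)$ evolve under $H'$, and set

$$
O_s=e^{iH_{\rm eff}(t-s)}\,O\,e^{-iH_{\rm eff}(t-s)}.
$$

Then $\Delta O(t)$ is the change of $\mathrm{Tr}(\varrho\,O_s)$ between $s=0$ and $s=t$. Direct differentiation gives

$$
\begin{aligned}
\frac d{ds}\mathrm{Tr}(\varrho\,O_s)&=i\,\mathrm{Tr}\big(\varrho\,[\dot A,O_s]\big)\\
&=i\frac d{ds}\mathrm{Tr}\big(\varrho\,[A,O_s]\big)+\mathrm{Tr}\Big(\varrho\,\big\{[H',[A,O_s]]-[A,[H_{\rm eff},O_s]]\big\}\Big).
\end{aligned}
$$

Using $A(0)=0$, we find

$$
|\Delta O(t)|\le\|[A(t),O]\|+\int_0^t\Big(\|[H',[A,O_s]]\|+\|[A,[H_{\rm eff},O_s]]\|\Big)ds. \tag{C1}
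$$

The first term is at most $C\varepsilon\|O\|$.

For a nearest-neighbor Hamiltonian with local terms of norm at most $\Lambda$, the Lieb-Robinson bound has the following consequence [24,25]. For every integer $R\ge0$, there is an operator of norm at most $\|O\|$, supported within distance $R$ of the support of $O$, that differs from $O_s$ by at most $C\|O\|e^{v_{\rm LR}t-R}$. Here $v_{\rm LR}\le C\Lambda$. Taking successive differences from $R_0=\lceil v_{\rm LR}t\rceil$ onward, we write

$$
O_s=\sum_{R\ge R_0}Y_R,\qquad\|Y_R\|\le C\|O\|e^{-(R-R_0)},
$$

where $Y_R$ is supported within distance $R$.

A commutator of $Y_R$ with $A$, $H'$, or $H_{\rm eff}$ involves at most $C(1+R)^D$ local terms and enlarges the support by at most one lattice spacing. Each double commutator in Eq. (C1) therefore has norm at most

$$
C\varepsilon\Lambda\sum_{R\ge R_0}(1+R)^{2D}\|Y_R\|\le C\varepsilon\Lambda\|O\|(1+\Lambda t)^{2D}.
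$$

Integration over $s$ proves Eq. (34).
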